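\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\D{\mathrm{D}}
\def\bR{{\mathbf R}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}
\def\RHom{{\mathbf{R}\mathrm{Hom}}}

\title{Contraction algebras do not determine\\ isolated 3-fold singularities}
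\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a conjecture of Donovan and Wemyss, now a theorem, the base of a smooth 3-fold flop is determined by its contraction algebra. The contraction algebra is defined, and is finite dimensional, for any crepant resolution of an isolated 3-fold singularity with a tilting bundle. We prove that it is not a complete invariant in this generality. We give explicit equations for pairwise non-isomorphic isolated Gorenstein singularities $R_\lambda$, $\lambda\in\CC$, each resolved crepantly by a single smooth surface, whose contraction algebras are all isomorphic.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Motivation}
Donovan and Wemyss \cite{DW16} attached a finite dimensional algebra $A_{con}$ to a flopping contraction of a smooth 3-fold. They conjectured that it determines the completed local ring of the singular point. Hua and Toda \cite{HT} identified $A_{con}$ with an endomorphism algebra in the category of singularities and recovered the Gopakumar--Vafa invariants from it. They also suggested that the algebra alone might not suffice to recover the singularity, and proposed to enhance it by higher products.

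For flops no enhancement is needed. Hua and Keller \cite{HK} showed that an isolated hypersurface singularity is determined by its dimension and its dg category of singularities. Jasso, Keller and Muro \cite{JKM} showed that this category is determined by $A_{con}$, which proved the conjecture. Since then, Brown and Wemyss \cite{BW} have given a classification of smooth 3-fold flops, and Karmazyn and Pan \cite{KP} have proved the flatness conjecture of \cite{HT}. For derived contraction algebras of more general contractions, see \cite{Booth}.

The definition of $A_{con}$ does not require the contraction to be small \cite{DW19b}. It makes sense for any crepant resolution with a tilting bundle having a trivial summand, and it gives a finite dimensional algebra whenever the singularity is isolated. The natural general form of the reconstruction problem is therefore the following.

\begin{question}\label{Q}
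Let $X\to\Spec R$ and $X'\to\Spec R'$ be crepant resolutions of complete local isolated Gorenstein 3-fold singularities, equipped with such tilting bundles. If the contraction algebras are isomorphic, is $R$ isomorphic to $R'$?
\end{question}

The argument of \cite{HK,JKM} does not use that the fibers are curves. It uses a cluster tilting object in the $2$-periodic category of singularities of a hypersurface. So it answers Question~\ref{Q} positively when $R$ and $R'$ are hypersurfaces, and in particular when they have multiplicity at most three.

\subsection{Results and the organization of the paper}
We show that the answer is negative in multiplicity five. Put $(c_1,c_2,c_3,c_4)=(0,1,2,4)$ and
\begin{equation}\label{branches}
p_i(x)=c_ix^2+5c_i^2x^3+30c_i^3x^4 .
\end{equation}
For $\lambda\in\CC$, define numbers $g_{nj}$ by
\[
\prod_{i=1}^4\bigl(y-p_i(x)-\lambda p_i(x)^2\bigr)=y^4+\sum_{n\ge1,\ j\le 3}g_{nj}x^ny^j ,
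\]
and set
\begin{equation}\label{G}
G=\alpha(z_0z_2-z_1^2)+\beta z_2^2+\sum g_{nj}\,\beta^{n+1}z_1^jz_0^{n+2-j}.
\end{equation}
Let $\hat S=\CC[[\alpha z_k,\beta z_k : k=0,1,2]]$ be the completed cone over $\PP^1\times\PP^2$, and let $R_\lambda=\hat S/(\alpha G,\beta G)$.

\begin{theorem}\label{main}
The rings $R_\lambda$ have the following properties.
\begin{enumerate}
\item Each $R_\lambda$ is an isolated Gorenstein 3-fold singularity of multiplicity five. It has a projective crepant resolution $X_\lambda$ whose exceptional locus is a smooth weak del Pezzo surface of degree five.
\item Each $X_\lambda$ carries a tilting bundle $\cO\oplus\cN_\lambda$, and the associated contraction algebras are all isomorphic.
\item $R_\lambda\cong R_\mu$ as $\CC$-algebras only if $\lambda=\mu$.
\end{enumerate}
\end{theorem}

The reason is as follows. The exceptional surface contains a chain of four flopping curves. We prove that the contraction algebra of the whole resolution depends only on the formal neighborhood of this chain. The singularity remembers more. Since functions on $X_\lambda$ are constant on the exceptional surface, that neighborhood carries a volume form which is well defined along the surface up to a scalar. In our family the neighborhood stays fixed and the volume form moves.

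Section~\ref{sec:pre} contains definitions and two standard tools. In Section~\ref{sec:geom} we attach a crepant contraction to any four distinct polynomials vanishing at zero. In Section~\ref{sec:struc} we construct its tilting bundle and express its contraction algebra through that of the flop (Theorem~\ref{structure}). In Section~\ref{sec:def} we study the volume form and prove Theorem~\ref{main}. In Section~\ref{sec:exam} we describe the common contraction algebra, which has dimension $83$.

The tilting bundle is built by known methods. It is a degenerate version of a three-block collection of Karpov and Nogin \cite{KN}, corrected by universal extensions as in Hille and Perling \cite{HP}, and lifted to the 3-fold as in Van den Bergh \cite{VdBb}. Related decompositions for singular quintic del Pezzo surfaces are due to Xie \cite{Xie}.

Theorem~\ref{main} concerns one tilting bundle on each $X_\lambda$, which is what Question~\ref{Q} asks about. We make no claim about the contraction algebras of other tilting bundles or about their $A_\infty$-enhancements. We also do not decide Question~\ref{Q} in multiplicity four.

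\section{Preliminary}\label{sec:pre}

\subsection{Contraction algebra}
We work over $\CC$, and modules are right modules. Let $(R,\fm)$ be a complete local normal Gorenstein ring of dimension three with residue field $\CC$ and an isolated singularity. Let
\[
f:X\to Y=\Spec R
\]
be a projective crepant resolution. A vector bundle $T$ is \emph{tilting} if $\Ext^{>0}(T,T)=0$ and $T$ generates $\D^b(coh(X))$. In this case $\RHom(T,-)$ is an equivalence $\D^b(coh(X))\cong\D^b(\text{mod-}A)$, where $A=\End_X(T)$.

\begin{definition}(\cite{DW16,DW19b})
Let $T=\cO_X\oplus\cN$ be a basic tilting bundle, and let $e_0\in A$ be the projection onto $\cO_X$. The \emph{contraction algebra} is $A_{con}=A/Ae_0A$.
\end{definition}

Equivalently, $A_{con}$ is the endomorphism algebra of $f_*\cN$ in $\D_{sg}(Y)$, as in \cite{HT}. It is finite dimensional, because $f$ is an isomorphism away from $\fm$ and so $Ae_0A=A$ there. The category $\text{mod-}A_{con}$ is closed under extensions in $\text{mod-}A$. Hence for $A_{con}$-modules $M$ and $M'$ we have
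\begin{equation}\label{ext12}
\Ext^1_{A_{con}}(M,M')=\Ext^1_A(M,M'),\qquad \Ext^2_{A_{con}}(M,M')\subset\Ext^2_A(M,M').
\end{equation}

For a flopping contraction with exceptional curves $C_1,\ldots,C_r$, one uses the tilting bundle of \cite{VdBa}. The contraction algebra is then the basic algebra whose module category is the extension closure of the sheaves $\cO_{C_j}(-1)$; see \cite{DW19a}.

\subsection{Resolutions whose closed fiber is a smooth surface}
Assume that the scheme theoretic closed fiber of $f$ is a smooth surface $\iota:F\hookrightarrow X$, with canonical class $K$. By adjunction, $\cO_X(F)|_F=\cO_F(K)$. For $E,E'\in\D^b(coh(F))$, the standard triangle for $\mathbf L\iota^*\iota_*$ and Serre duality give a triangle
\begin{equation}\label{push}
\RHom_F(E,E')\to\RHom_X(\iota_*E,\iota_*E')\to\RHom_F(E',E)^*[-3].
\end{equation}
In particular, $\iota_*$ sends exceptional objects to spherical objects.

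\begin{lemma}\emph{(cf.~\cite[Section~7]{VdBb})}\label{lift}
Let $\bar T=\bigoplus\bar T_i$ be a tilting bundle on $F$ such that $\Ext^{>0}_F(\bar T,\bar T(-nK))=0$ for all $n\ge0$. Then each $\bar T_i$ lifts to a vector bundle $T_i$ on $X$, and $T=\bigoplus T_i$ is tilting. Moreover $\End_X(T)\to\End_F(\bar T)$ is surjective, with kernel contained in the radical.
\end{lemma}
\begin{proof}
The obstructions to lifting lie in the groups $\Ext^2_F(\bar T_i,\bar T_i(-nK))$. So $\bar T_i$ lifts to the formal neighborhood of $F$, and to $X$ by Grothendieck's existence theorem. By the theorem on formal functions, $\Ext^{>0}_X(T,T(-nF))=0$ for $n\ge0$. It follows that $A=\End_X(T)$ is complete for the filtration by the ideals $\Hom_X(T,T(-nF))$, with
\[
\mathrm{gr}\,A=\bigoplus_{n\ge0}\Hom_F(\bar T,\bar T(-nK)).
\]
This gives the last assertion.

The algebra $\mathrm{gr}\,A$ is the endomorphism algebra of the pullback of $\bar T$ to the total space of $K$. This pullback is a tilting bundle on a smooth variety, so the simple graded $\mathrm{gr}\,A$-modules have finite projective resolutions. These resolutions lift to $A$ by completeness. Hence $A$ has finite global dimension, and the thick subcategory $\langle T\rangle$ is right admissible in $\D^b(coh(X))$.

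By Grothendieck duality, $\RHom_X(E,T)\cong\RHom_R(\RHom_X(T,E),R)$. So $\langle T\rangle$ and its right orthogonal are orthogonal in both directions. Since $X$ is connected, $\D^b(coh(X))$ is indecomposable \cite[Example~3.2]{Br}. Thus $T$ generates.
\end{proof}

\section{A class of crepant contractions}\label{sec:geom}
In this section and the next, $p=(p_1,\ldots,p_4)$ is any quadruple of distinct polynomials in $x\CC[x]$. We write
\[
\ell_i=y-p_i(x)\quad(1\le i\le4),\qquad \ell_5=x,\qquad g=\ell_1\ell_2\ell_3\ell_4=y^4+\sum_{n\ge1,\ j\le3} g_{nj}x^ny^j .
\]
Define $G$ by (\ref{G}), and put $R=R(p)=\hat S/(\alpha G,\beta G)$ and $Y=\Spec R$.

Give $z_0,z_1,z_2$ weight $1$ and $\alpha,\beta$ weight $-1$. These are homogeneous coordinates on the total space of $\cO_{\PP^2}(-1)^{\oplus2}$. The functions on this space form the ring $S=\CC[\alpha z_k,\beta z_k]$. Let $P$ be its base change to $\hat S$. The morphism $P\to\Spec\hat S$ contracts the zero section $\Pi\cong\PP^2$ and is an isomorphism elsewhere. The polynomial $G$ is a section of $\cO_P(1)=\omega_P^{-1}$. Its zero locus
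\[
Z=\{G=0\}\subset P
\]
contains $\Pi$ and has trivial canonical bundle.

On the chart $z_0=1$ we use the coordinates
\[
x=\beta,\qquad y=z_1,\qquad u=z_2-y^2,\qquad v=\alpha+x(u+2y^2).
\]
In these coordinates
\begin{equation}\label{chart}
G=uv+x\,g(x,y),\qquad \Pi=\{v=x=0\},
\end{equation}
and a global generator of $\omega_Z$ is the residue form
\begin{equation}\label{vol}
\Omega=\frac{du}{u}\wedge dx\wedge dy .
\end{equation}
Let $q=(1:0:0)\in\Pi$ be the origin of this chart.

\begin{prop}\label{resolution}
The ring $R$ is an isolated Gorenstein 3-fold singularity of multiplicity five. It has a projective crepant resolution
\[
f: X\stackrel{h}{\longrightarrow}Z\longrightarrow Y
\]
in which $h$ is a flopping contraction of a chain $C_1,\ldots,C_4$ to $q$. The scheme theoretic closed fiber $F$ of $f$ is the blow-up of $\Pi$ at four infinitely near points lying over $q$ on the conic $z_0z_2=z_1^2$. The divisor $-K_F$ is base point free.
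\end{prop}
\begin{proof}
All closed points of $Z$ lie on $\Pi$. Along $\Pi$ we have $dG=(z_0z_2-z_1^2)d\alpha+z_2^2d\beta$, which vanishes only at $q$. The singularity (\ref{chart}) at $q$ is isolated, since $xg$ is reduced. So $Z$ is normal, and $q$ is its only singular point.

We have $H^1(P,\cO(-1))=0$ and $H^0(P,\cO(-1))=\alpha\hat S+\beta\hat S$. Therefore $H^0(Z,\cO_Z)=R$. Thus $R$ is a normal domain and $Z\setminus\Pi\cong Y\setminus\{\fm\}$, so $Y$ is regular away from $\fm$.

The locus $\{u=\ell_i=0\}$, for $i\le4$, is closed in $Z$. Indeed it is defined by the homogeneous equations $z_1=p_i(\beta z_0)z_0$ and $z_2=p_i(\beta z_0)^2z_0$. So the ideals
\[
I_j=(u,\ell_1\cdots\ell_j),\qquad 1\le j\le4,
\]
extend by the unit ideal to all of $Z$. Let $h:X\to Z$ be the blow-up of their product. This is the usual small resolution of a $cA_4$ point. Over (\ref{chart}) it is covered by five smooth charts
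\[
U_i=\{s_it_i=\ell_i(x,y)\},\qquad u=s_i\,\ell_1\cdots\ell_{i-1},\qquad v=t_i\,\ell_{i+1}\cdots\ell_5 ,
\]
glued by $s_{i+1}=t_i^{-1}$. The curve $C_i$ is the closure of $\{s_i=x=0\}\subset U_i$.

The ideal $\fm\cO_Z=(\alpha,\beta)$ is the ideal of $\Pi$. Its pullback $(v,x)$ equals $(x)$ on $U_1,\ldots,U_4$ and $(t_5)$ on $U_5$. So $F$ is a smooth surface. Its map to $\Pi$ is given by $(u,y)=(s_i^it_i^{i-1},s_it_i)$ for $i\le4$, and by $u=s_5y^4$ on $U_5$. This is the stated blow-up.

Since $\omega_X$ is trivial, $\cO_F(-K_F)=\fm\cO_X|_F$ is globally generated. The multiplicity of $R$ is $K_F^2=5$. Kawamata--Viehweg vanishing gives $H^{>0}(F,\cO(-nK_F))=0$ for $n\ge0$, so $\bR f_*\cO_X=\cO_Y$. By duality, the dualizing complex of $Y$ is $\bR f_*\omega_X[3]\cong\cO_Y[3]$. Hence $R$ is Gorenstein and $f$ is crepant.
\end{proof}

\section{Structure of the contraction algebra}\label{sec:struc}
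Let $\pi:F\to\Pi$ be the blow-up. Denote by $H$ the pullback of a line, and by $E_1,\ldots,E_4$ the total transforms of the successive exceptional curves. Then $C_j=E_j-E_{j+1}$ for $j\le3$, and $C_4=E_4$. Put
\[
L_i=H-E_i\quad(1\le i\le4),\qquad L_5=2H-E_1-E_2-E_3-E_4 ,
\]
so that $K=-H-L_5$. The conics $z_0z_2-z_1^2$ and $z_2^2$ generate the ideal $(u,y^4)$. They therefore span a base point free pencil in $|L_5|$, and $L_5$ is nef. Inside $\RHom$ we write $D$ for the line bundle $\cO_F(D)$.

\begin{lemma}\label{coh}
For $I\subset\{1,2,3,4\}$ put $E_I=\sum_{i\in I}E_i$.
\begin{enumerate}
\item $H^*(F,\cO(kH+E_I))=H^*(\PP^2,\cO(k))$ for all $k$.
\item $\bR\pi_*\cO(-E_i)$ is the ideal sheaf of $q$. The line bundles $\cO(-E_i)$, and $\cO(E_i-E_j)$ for $i>j$, have no cohomology.
\item $\bR\Gamma(\cO(H-E_I))$ is zero if $|I|=3$, and is $\CC[-1]$ if $|I|=4$.
\end{enumerate}
\end{lemma}
\begin{proof}
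For a single blow-up with exceptional curve $E$, the derived images of $\cO$ and $\cO(E)$ are $\cO$, and that of $\cO_E$ is the structure sheaf of the center. Pushing forward one step at a time gives (1) and (2).

In (3) the Euler characteristic is $3-|I|$. We have $h^0=0$ because $L_5\cdot(H-E_I)<0$. We have $h^2=0$ by Serre duality, because $H\cdot(K-H+E_I)<0$.
\end{proof}

By (3), $\RHom(H,L_5)=\CC[-1]$. Let
\begin{equation}\label{V}
0\to\cO(L_5)\to\cV\to\cO(H)\to0
\end{equation}
be the nonsplit extension. Its determinant is $\cO(-K)$, so $\cV^\vee\cong\cV(K)$.

\begin{lemma}\label{collection}
The sequence $\cO,\cO(L_1),\ldots,\cO(L_5),\cV$ is a full exceptional collection. Its members have no higher cohomology, and
\[
\RHom(L_i,L_5)=0\quad(1\le i\le4),\qquad \RHom(L_i,\cV)=\CC\quad(1\le i\le5).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{coh} shows that $\cO,\cO(L_1),\ldots,\cO(L_4),\cO(H),\cO(L_5)$ is an exceptional collection, with $\RHom(L_i,H)=\CC$ and $\RHom(L_i,L_5)=0$ for $i\le4$. Higher cohomology vanishes by Lemma~\ref{coh}(1),(2), and for $L_5$ by Kawamata--Viehweg vanishing.

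The subcategory generated by this collection contains $\cO_{E_i}=\cO(H)/\cO(L_i)$. It contains $\cO(2H)$, because $\cO(2H)/\cO(L_5)$ is an iterated extension of the $\cO_{E_i}$. So the collection is full by Orlov's blow-up formula \cite{Or}. Mutating the pair $(\cO(H),\cO(L_5))$ to $(\cO(L_5),\cV)$ gives the lemma.
\end{proof}

This collection is not strong, because of the $(-2)$-curves $C_1,C_2,C_3$. They give exact sequences
\begin{equation}\label{Cseq}
0\to\cO(L_j)\to\cO(L_{j+1})\to\cO_{C_j}(-1)\to0,\qquad 1\le j\le3 .
\end{equation}
For $j\le3$ we have $L_j\cdot C_j=1$ and $L_{j+1}\cdot C_j=-1$, while $H$, $K$ and the other $L_i$ have degree zero on $C_j$.

\begin{lemma}\label{M}
There are vector bundles $\cM_1=\cO(L_1),\cM_2,\cM_3,\cM_4$ and exact sequences
\[
0\to\cO(L_{i+1})\to\cM_{i+1}\to\cM_i\to0
\]
such that $\Ext^{>0}(\cM_i,\cM_k)=0$ for all $i,k$, and
\begin{equation}\label{MC}
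\RHom(\cM_i,\cO_{C_j}(-1))=\delta_{ij}\,\CC[-1],\qquad 1\le j\le3 .
\end{equation}
\end{lemma}
\begin{proof}
Formula (\ref{MC}) holds for $\cM_1$. Suppose $\cM_i$ has been constructed and satisfies it. By Lemma~\ref{collection}, $\RHom(\cM_i,L_1)=\CC$ and $\RHom(L_i,\cM_i)=\CC$. For $j<i$, the sheaf $\cO_{C_j}(-1)$ is orthogonal to $\cM_i$ in both directions, by (\ref{MC}) and Serre duality. So (\ref{Cseq}) gives
\begin{equation}\label{ML}
\RHom(\cM_i,L_j)=\CC=\RHom(L_j,\cM_i),\qquad j\le i .
\end{equation}

If $i\le3$, it follows that
\[
\Ext^1(\cM_i,\cO(L_{i+1}))\to\Ext^1(\cM_i,\cO_{C_i}(-1))=\CC
\]
is an isomorphism. Let $\cM_{i+1}$ be the nonsplit extension. Then the connecting map
\[
\CC=\Hom(\cO(L_{i+1}),\cO_{C_i}(-1))\to\Ext^1(\cM_i,\cO_{C_i}(-1))
\]
is an isomorphism. This proves (\ref{MC}) for $\cM_{i+1}$ and $j=i$. For the other $j$ it follows from the degrees $L_{i+1}\cdot C_j$.

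Finally, $\cM_k$ is filtered by $\cO(L_1),\ldots,\cO(L_k)$. So for $k\le i$, (\ref{ML}) shows that both $\Ext^{>0}(\cM_i,\cM_k)$ and $\Ext^{>0}(\cM_k,\cM_i)$ vanish.
\end{proof}

Define vector bundles $\bar T_j$ and complexes $\bar S_j$ on $F$ by the following table.
\[
\begin{array}{c|ccccc}
j&0&1,2,3&4&5&6\\ \hline
\bar T_j&\cO&\cM_j&\cM_4&\cO(L_5)&\cV\\
\bar S_j&\cO&\cO_{C_j}(-1)[1]&\cO(-L_4)[1]&\cO(-L_5)[1]&\cV^\vee[2]
\end{array}
\]

\begin{prop}\label{tilting}
The bundle $\bar T=\bigoplus_{j=0}^6\bar T_j$ lifts to a basic tilting bundle $T=\bigoplus T_j$ on $X$ with $T_0=\cO_X$. The simple modules over $A=\End_X(T)$ correspond to the objects $S_j=\iota_*\bar S_j$.
\end{prop}
\begin{proof}
The bundle $\bar T$ is tilting by Lemmas~\ref{collection} and~\ref{M}. Let $D\in|-K|$ be a smooth member, which is an elliptic curve. The bundle $\bar T|_D$ is filtered by line bundles of degrees $0$, $2$ and $3$. So for $n\ge1$, the bundle $\bar T^\vee\otimes\bar T(-nK)|_D$ is filtered by line bundles of degree at least $5n-3>0$, and has no $H^1$. By induction on $n$, $\Ext^{>0}(\bar T,\bar T(-nK))=0$ for all $n\ge0$. Thus Lemma~\ref{lift} applies.

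We claim that $\RHom_F(\bar T_i,\bar S_j)=\delta_{ij}\CC$. For $j=0$ this is Lemma~\ref{collection}. For $j=6$ it follows from the same lemma, since $\RHom(\bar T_i,\cV(K)[2])=\RHom(\cV,\bar T_i)^*$. For $j=1,2,3$ it follows from (\ref{MC}) and $H\cdot C_j=L_5\cdot C_j=0$.

For the remaining two cases, note that $-L_i-L_5=K+E_i$ for $i\le4$. This line bundle has no cohomology, by Lemma~\ref{coh}(2) and Serre duality.

Let $j=4$. By this observation and Lemma~\ref{coh}(1), $\RHom(D',-L_4)=0$ for $D'=0,L_1,L_2,L_3,L_5,H$. The sequence
\[
0\to\cO(-2H+E_4)\to\cO(-2L_4)\to\cO_{C_4}(-2)\to0
\]
gives $\RHom(L_4,-L_4)=\CC[-1]$. The claim follows.

Let $j=5$. In the same way, $\RHom(D',-L_5)=0$ for $D'=0,L_1,\ldots,L_4$. By Serre duality, $\RHom(L_5,-L_5)=\RHom(H,L_5)^*[-2]=\CC[-1]$, and $\RHom(H,-L_5)=\bR\Gamma(\cO(K))=\CC[-2]$. The connecting map of (\ref{V}) between these two groups is the Serre pairing with the extension class. It is an isomorphism, so $\RHom(\cV,-L_5)=0$. This proves the claim.

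So the $\bar S_j$ give seven distinct one dimensional modules over $\End(\bar T)$. Since $K_0(F)$ has rank seven, these are all the simple modules. By Lemma~\ref{lift} and the adjunction $\RHom_X(T,S_j)=\RHom_F(\bar T,\bar S_j)$, the algebra $A$ is basic with simple modules $S_j$.
\end{proof}

Let $A_{con}(p)$ be the contraction algebra of $f$ with respect to $T$. Let $\cC(p)\subset coh(X)$ be the extension closure of $\cO_{C_1}(-1),\ldots,\cO_{C_4}(-1)$. Let $B(p)$ be the contraction algebra of the flopping contraction $h$, so that $\text{mod-}B(p)\cong\cC(p)$. Write $e_j$ for the idempotent corresponding to $C_j$.

\begin{theorem}\label{structure}
With $B=B(p)$, there is an isomorphism of algebras
\[
A_{con}(p)\cong
\begin{pmatrix}
B&0&0\\ 0&\CC&0\\ e_4B&\CC&\CC
\end{pmatrix}.
\]
In other words, $A_{con}(p)$ is the one-point extension of $B\times\CC$ by the projective module $e_4B\oplus\CC$.
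\end{theorem}
\begin{proof}
The simple $A_{con}$-modules are $S_1,\ldots,S_6$. We first compute the morphisms involving $S_5$ and $S_6$.

For $j\le3$, the sheaf $\cO_{C_j}(-1)$ is orthogonal on $F$ in both directions to $\cO(-L_5)$ and $\cV^\vee$, as these bundles are trivial on $C_j$. The morphisms among $\cO(-L_4)$, $\cO(-L_5)$ and $\cV^\vee$ are obtained by dualizing Lemma~\ref{collection}. So (\ref{push}) gives the following.
\begin{itemize}
\item $S_5$ and $S_6$ are spherical.
\item $S_5$ is orthogonal in both directions to $S_1,\ldots,S_4$, and $S_6$ to $S_1,S_2,S_3$.
\item $\RHom_X(S_6,S_j)=\CC[-1]$ and $\RHom_X(S_j,S_6)=\CC[-2]$ for $j=4,5$.
\end{itemize}
By (\ref{ext12}), for all $1\le j\le6$ we get
\[
\Ext^1_{A_{con}}(S_j,S_6)=0,\qquad \Ext^2_{A_{con}}(S_6,S_j)=0 .
\]

Let $P_j$ be the projective cover of $S_j$ over $A_{con}$. The first vanishing says that $S_6$ is injective. So $S_6$ occurs once in $P_6$ and does not occur in the other $P_j$. Thus $A_{con}$ is the one-point extension of $A_{con}/(e_6)$ by the module $\mathrm{rad}\,P_6$. The second vanishing says that $\mathrm{rad}\,P_6$ is projective. Its top is computed by the groups $\Ext^1(S_6,S_j)$, so $\mathrm{rad}\,P_6\cong P_4\oplus P_5$.

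The module $S_5$ has no extensions with $S_1,\ldots,S_5$ in either direction. Hence $A_{con}/(e_6)=B'\times\CC$, where $\text{mod-}B'$ is the extension closure of $S_1,\ldots,S_4$ in $\D^b(coh(X))$.

It remains to identify $B'$ with $B$. The object $\cE=\iota_*\cO(-H)$ is spherical. By \cite{ST}, the twist
\[
\Theta(E)=\mathrm{Cone}\bigl(\RHom_X(\cE,E)\otimes\cE\to E\bigr)
\]
is an autoequivalence of the category of complexes supported on $F$. It fixes $\cO_{C_j}(-1)$ for $j\le3$, since $H\cdot C_j=0$. By Lemma~\ref{coh}, $\RHom_F(-H,-L_4)=\CC$ and $\RHom_F(-L_4,-H)=0$. So (\ref{push}) gives
\[
\Theta(\iota_*\cO(-L_4))=\iota_*\bigl(\cO(-H+E_4)/\cO(-H)\bigr)=\cO_{C_4}(-1).
\]
Thus $\Theta[-1]$ sends $S_j$ to $\cO_{C_j}(-1)$ for $1\le j\le4$, and it restricts to an equivalence $\text{mod-}B'\cong\cC(p)$. Both $B'$ and $B$ are basic, so they are isomorphic compatibly with the numbering of the simple modules.
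\end{proof}

\begin{corollary}\label{invariance}
Let $p$ and $p'$ be two quadruples. Suppose that an automorphism of $\CC[[x,y]]$ fixes $x$ and sends $y-p_i'$ to a unit multiple of $y-p_i$ for each $i$. Then $A_{con}(p)\cong A_{con}(p')$.
\end{corollary}
\begin{proof}
Extend the automorphism by fixing $u$ and multiplying $v$ by the product of the four units. This gives an isomorphism between the completions of $Z'$ and $Z$ at $q$, and it preserves the ideals $I_j$. So it lifts to the formal neighborhoods of the chains $C_1,\ldots,C_4$. Hence there is an equivalence $\cC(p)\cong\cC(p')$ preserving the numbering of the simple objects. Now apply Theorem~\ref{structure}.
\end{proof}

\section{The singularity under deformation}\label{sec:def}
We first extract an invariant of $R(p)$ from the volume form. Put
\[
Q(p)=\CC[[u,v,x,y]]/(uv+g(x,y)).
\]
The form $\Omega$ of (\ref{vol}) also generates the canonical module of $Q(p)$.

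\begin{lemma}\label{blowup}
An isomorphism $R(p')\cong R(p)$ induces an isomorphism $\Psi:Q(p')\to Q(p)$ which preserves the ideal $(x)$ and satisfies $\Psi(\Omega)=\rho\,\Omega$ for some $\rho\in\CC^*+(x)$.
\end{lemma}
\begin{proof}
The blow-up of $\Spec\hat S$ at the vertex is the blow-up of $P$ along $\Pi$. Taking strict transforms, the blow-up of $Y$ at $\fm$ is the blow-up of $Z$ along $\Pi$. It is isomorphic to $Z$ away from $q$. Over $q$ it has two charts. The chart $x=x'v$ has equation $u+x'g(x'v,y)=0$ and is smooth. The chart $v=v'x$ has equation $uv'+g(x,y)=0$.

So the blow-up of $Y$ at $\fm$ has exactly one singular point. Its completed local ring is $Q(p)$, and $\fm Q(p)=(x)$. The generator $\Omega$ of $\omega_Y$ is given there by the same formula (\ref{vol}).

An isomorphism $R(p')\cong R(p)$ lifts to the blow-ups. It multiplies $\Omega$ by a unit of $R(p)$, and the image of such a unit in $Q(p)$ lies in $\CC^*+(x)$.
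\end{proof}

From now on $p$ is the quadruple (\ref{branches}), $g=\prod(y-p_i)$ and $Q=Q(p)$. Give $x$ weight $1$ and $y$ weight $2$. Let $W^n\subset\CC[[x,y]]$ be the ideal of series all of whose terms have weight at least $n$. Then $g\in W^8$. Its first derivatives lie in $W^6$ and its second derivatives in $W^4$. Note also that $W^3\subset(x,y^2)$.

The coefficients in (\ref{branches}) are chosen to make the next lemma true.

\begin{lemma}\label{plane}
Let $\varphi$ be an automorphism of $\CC[[x,y]]$ which preserves $(x)$ and satisfies $\varphi(g)\equiv\kappa_0g\pmod{W^{12}}$ for a unit $\kappa_0$. Then $\varphi$ preserves each $W^n$, and
\[
\varphi(y)\equiv y,\qquad \Jac\varphi\equiv1\pmod{(x,y^2)} .
\]
\end{lemma}
\begin{proof}
The lowest degree term of $g$ is $y^4$, and $W^{12}\subset(x,y)^6$. So $\varphi(y)$ has no linear term in $x$. Hence $\varphi$ preserves the $W^n$, and
\[
\varphi(x)\in sx+xW^1,\qquad \varphi(y)\in ty+rx^2+W^3,\qquad s,t\in\CC^*,\ r\in\CC .
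\]

We first show that $s=t=1$ and $r=0$. Substitute $y=p_i(x)$ in
\[
\varphi(g)=\prod_k\bigl(\varphi(y)-p_k(\varphi(x))\bigr).
\]
The result is divisible by $x^{12}$. The $k$-th factor is $(tc_i+r-s^2c_k)x^2+O(x^3)$. So the displayed coefficient vanishes for exactly one $k$, and that factor is divisible by $x^6$.

Thus $c\mapsto(tc+r)/s^2$ permutes $\{0,1,2,4\}$. This set has no nontrivial affine symmetry, so $t=s^2$, $r=0$ and $k=i$. The coefficient of $x^3$ in the $i$-th factor is the value at $c_i$ of a polynomial of degree at most two in $c$, whose coefficient of $c^2$ is $5(t-s^3)$. It vanishes at four points, so $t=s^3$. Therefore $s=t=1$.

Now $(\varphi-1)W^n\subset W^{n+1}$, so $\xi=\log\varphi$ is a well defined derivation with $\xi W^n\subset W^{n+1}$. It preserves the $\varphi$-stable ideals $(x)$ and $(g)+W^{12}$. We may write
\[
\xi=xa\,\partial_x+(2ya+b)\,\partial_y,\qquad a\in W^1,\quad b\in W^3 .
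\]
Substitute $y=p_i(x)$ in $\xi(g)$. As $\prod_{k\ne i}(p_i-p_k)$ has order six, $\xi(y-p_i)$ becomes divisible by $x^6$. Since $xp_i'-2p_i=5c_i^2x^3+60c_i^3x^4$, this means
\begin{equation}\label{tangent}
b(x,p_i)\equiv a(x,p_i)\,(5c_i^2x^3+60c_i^3x^4)\pmod{x^6}.
\end{equation}

Write $a=\sum a_{jk}x^jy^k$ and $b=\sum b_{jk}x^jy^k$. The coefficients of $x^3$, $x^4$ and $x^5$ in (\ref{tangent}) are polynomials of degree at most three in $c=c_i$. There are four values of $c$, so we may compare coefficients in $c$:
\[
\begin{array}{ll}
c\,x^3: & b_{11}=0,\\
c^2x^4: & 5b_{11}+b_{02}=5a_{10},\\
c^3x^5: & 30b_{11}+10b_{02}=5a_{01}+60a_{10}.
\end{array}
\]
Hence $b_{02}=5a_{10}$ and $a_{01}=-2a_{10}$. It follows that
\[
\dv\xi=3a+x\,\partial_xa+2y\,\partial_ya+\partial_yb\equiv(5a_{01}+2b_{02})\,y=0\pmod{(x,y^2)} .
\]

The Lie derivative along $\xi$ sends $w\,dx\wedge dy$ to $(\xi(w)+w\dv\xi)\,dx\wedge dy$. The ideal $(x,y^2)$ is $\xi$-stable and contains $\dv\xi$. Exponentiating, we get $\Jac\varphi\equiv1$ modulo this ideal. Finally $\varphi(y)-y\in W^3\subset(x,y^2)$.
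\end{proof}

\begin{prop}\label{rigid}
Let $\Phi$ be an automorphism of $Q$ preserving $(x)$. Then
\[
\Phi(y)\equiv y,\qquad \Phi(\Omega)/\Omega\equiv\pm1\pmod{(u,v,x,y^2)} .
\]
\end{prop}
\begin{proof}
Lift $\Phi$ to an automorphism $(\tilde u,\tilde v,\tilde x,\tilde y)$ of $\CC[[u,v,x,y]]$, with $\tilde x$ a unit multiple of $x$. Then
\begin{equation}\label{lifted}
\tilde u\tilde v+g(\tilde x,\tilde y)=\kappa\,(uv+g)
\end{equation}
for a unit $\kappa$. We denote by a subscript $n$ the part of a series of degree $n$ in $(u,v)$.

The lift preserves the Tjurina ideal $(u,v,g,\partial_xg,\partial_yg)$. So $\tilde u_0$ and $\tilde v_0$ lie in $W^6$. In particular they have no linear terms, and $\varphi=(\tilde x_0,\tilde y_0)$ is an automorphism of $\CC[[x,y]]$. Setting $u=v=0$ in (\ref{lifted}) gives $\varphi(g)\equiv\kappa_0g\pmod{W^{12}}$. So Lemma~\ref{plane} applies to $\varphi$, and the first assertion follows.

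Up to sign, $\Omega$ is the residue of $du\wedge dv\wedge dx\wedge dy/(uv+g)$. So $\Phi(\Omega)/\Omega$ is the Jacobian of the lift divided by $\kappa$. We compute it with $u=v=0$ and modulo $W^4$. The derivatives of $\tilde u_0$ and $\tilde v_0$ lie in $W^4$. Hence the Jacobian is congruent to $\delta\cdot\Jac\varphi$, where $\delta$ is the determinant of the linear forms $\tilde u_1,\tilde v_1$.

Compare the terms of degree two in $(u,v)$ in (\ref{lifted}). The series $\tilde u_0$, $\tilde v_0$ and $g$ lie in $W^4$, and so do the images under $\varphi$ of the first and second derivatives of $g$. What remains is
\[
\tilde u_1\tilde v_1\equiv\kappa_0\,uv\pmod{W^4}.
\]
Taking discriminants gives $\delta^2\equiv\kappa_0^2$. As $\kappa_0$ is a unit in a local ring, $\delta\equiv\pm\kappa_0$. So $\Phi(\Omega)/\Omega\equiv\pm\Jac\varphi$, and Lemma~\ref{plane} finishes the proof.
\end{proof}

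\begin{proof}[Proof of Theorem~\ref{main}]
Put $p_i^\lambda=p_i+\lambda p_i^2$. These polynomials are distinct, and $R_\lambda=R(p^\lambda)$. Part (1) is Proposition~\ref{resolution}.

The automorphism $x\mapsto x$, $y\mapsto y+\lambda y^2$ sends $y-p_i^\lambda$ to
\[
(y-p_i)\bigl(1+\lambda(y+p_i)\bigr).
\]
So part (2) follows from Proposition~\ref{tilting} and Corollary~\ref{invariance}.

For part (3), extend this automorphism by $u\mapsto u$ and $v\mapsto v\prod_i(1+\lambda(y+p_i))$. We obtain an isomorphism $Q(p^\lambda)\to Q$ which fixes $x$. By (\ref{vol}) it sends $\Omega$ to $(1+2\lambda y)\Omega$.

Suppose that $R_\lambda\cong R_\mu$. By Lemma~\ref{blowup} there is an automorphism $\Phi$ of $Q$ preserving $(x)$ such that
\[
\Phi\bigl((1+2\lambda y)\Omega\bigr)=\rho\,(1+2\mu y)\Omega,\qquad \rho\in\CC^*+(x).
\]
By Proposition~\ref{rigid}, in the ring $Q/(u,v,x,y^2)=\CC[y]/(y^2)$ this reads
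\[
\pm(1+2\lambda y)=\rho(0)\,(1+2\mu y).
\]
Hence $\lambda=\mu$.
\end{proof}

\section{The contraction algebra of the example}\label{sec:exam}
We make Theorem~\ref{structure} explicit for the family $R_\lambda$. The flopping contraction $h$ resolves the $cA_4$ point $uv+\ell_1\cdots\ell_5=0$. By Kn\"orrer periodicity, its contraction algebra $B$ is the stable endomorphism algebra of the cluster tilting module $\bigoplus_i\CC[[x,y]]/(\ell_1\cdots\ell_i)$ over the curve $\ell_1\cdots\ell_5=0$; see \cite{BIKR}. For $i\le j$, both $e_iBe_j$ and $e_jBe_i$ are isomorphic as vector spaces to
\[
\CC[[x,y]]/(\ell_1\cdots\ell_i,\ \ell_{j+1}\cdots\ell_5).
\]

Any two of the branches $\ell_1,\ldots,\ell_4$ meet with multiplicity two, and each is transverse to $\ell_5$. So this space has dimension $i(9-2j)$. Therefore $\dim B=70$ and $\dim e_4B=10$. The Cartan matrix of the common contraction algebra of the $X_\lambda$ is
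\[
\bigl(\dim e_iA_{con}e_j\bigr)_{1\le i,j\le6}=
\begin{pmatrix}
7&5&3&1&0&0\\
5&10&6&2&0&0\\
3&6&9&3&0&0\\
1&2&3&4&0&0\\
0&0&0&0&1&0\\
1&2&3&4&1&1
\end{pmatrix},
\]
and $\dim_\CC A_{con}=83$.

\begin{remark}
For a flop, $A_{con}$ is a Frobenius algebra \cite{HT}. The same holds over any hypersurface, and the proof in \cite{JKM} depends on this. The algebra above is not self-injective, since the simple module $S_6$ is injective but not projective. This simple module is also what separates the flop from the rest of the resolution in Theorem~\ref{structure}.
\end{remark}

\begin{remark}
The noncommutative crepant resolutions $A_\lambda=\End(\cO\oplus\cN_\lambda)$ have centers $R_\lambda$. So they are pairwise not derived equivalent, although they all become isomorphic after one vertex is deleted.
\end{remark}

\end{document}
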